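\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbf P}
\newcommand{\EE}{\mathbf E}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title{\bf An integral test for the number of visits to\\ the favorite sites of planar random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:}\quad Let $\xi^*(n)$ be the number of visits that a random walk has paid to a favorite site by time $n$. For simple random walk on $\Z^2$, Erd\H{o}s and Taylor conjectured, and Dembo, Peres, Rosen and Zeitouni proved, that $\pi\xi^*(n)\sim(\log n)^2$ almost surely. We determine the almost sure fluctuations in this law. First, we characterize the upper classes of $\xi^*(n)$ by an exact integral test. In particular, the upper envelope of $\sqrt{\pi\xi^*(n)}$ is $\log n-\frac12\log\log n+(1+o(1))\log\log\log n$. Second, we show that the lower envelope is $\log n-\log\log n-\log\log\log n+\kappa+o(1)$ for a finite constant $\kappa$. After a change of scale, both results hold for all irreducible symmetric planar walks with a finite $|X|^2\log|X|$ moment, and for symmetric walks of Cauchy type on $\Z$. Among symmetric planar walks of finite variance, this moment condition is also necessary for the integral test.

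\section{Introduction and main results}

Let $X_1,X_2,\ldots$ be independent and identically distributed random variables with values in $\Z^d$, and put $S_0=0$ and $S_n=X_1+\cdots+X_n$. The local time and the maximal local time of the walk are
$$
\xi(z,n):=\#\{0\le k\le n:S_k=z\},\qquad \xi^*(n):=\max_{z}\xi(z,n),
$$
and the sites attaining the maximum are called favorite sites.

We begin with what is known. For simple random walk, the position and the number of favorite sites were studied by Bass and Griffin \cite{BG}, T\'oth \cite{T}, Ding and Shen \cite{DS} and Hao et al. \cite{HLOZ}. Hu et al. \cite{HSZZ} recently treated transient walks on $\Z$ that need not be simple, and found an integral test for the position of their favorite sites. The number $\xi^*(n)$ itself is well understood outside dimension two. For $d=1$, Kesten \cite{K} proved a law of the iterated logarithm, Cs\'aki \cite{C} gave an integral test in the Brownian case, and Cs\'aki and F\"oldes \cite{CF} found the lower envelope. For $d\ge3$, Erd\H{o}s and Taylor \cite{ET} showed that $\xi^*(n)/\log n$ converges, and Li and Zheng \cite{LZ} obtained sharp deviation estimates.

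For simple random walk on $\Z^2$, Erd\H{o}s and Taylor \cite{ET} conjectured that
\begin{equation}\label{ET}
\lim_{n\to\infty}\frac{\xi^*(n)}{(\log n)^2}=\frac1\pi\quad\text{almost surely (a.s.)}.
\end{equation}
This was proved forty years later by Dembo et al. \cite{DPRZ}. The first-order result was extended to other symmetric planar walks by Bass and Rosen \cite{BR} and Jego \cite{J1}, and Daviaud \cite{D} proved its analogue for the Cauchy process. The second-order term is known, in probability, for related models. Abe \cite{A} and Biskup and Louidor \cite{BL} treated walks on trees. Rosen \cite{R} proved tightness for the occupation measure of planar Brownian motion, and asked for the corresponding result on $\Z^2$. The centering used below is the one suggested by \cite{R} and by Jego \cite{J2}. These works leave the following question open.

\smallskip
{\it For which non-decreasing sequences $a(n)$ does $\xi^*(n)\ge a(n)$ hold infinitely often (i.o.), and how small can $\xi^*(n)$ be infinitely often?}
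\smallskip

Throughout, $X_1$ is symmetric and its support generates $\Z^d$. Except in Theorem \ref{t4}, we assume one of the following conditions.
\begin{itemize}
\item[(H1)] $d=1$, and $1-\EE\cos(kX_1)=c_*|k|+O(|k|^{1+\delta})$ as $k\to0$, for some $c_*,\delta>0$. We then put $g:=2/(\pi c_*)$.
\item[(H2)] $d=2$, and $\EE[|X_1|^2\log(1+|X_1|)]<\infty$. We then put $g:=1/(\pi\sqrt{\det\Gamma})$, where $\Gamma$ is the covariance matrix of $X_1$.
\end{itemize}
Write $\log_2n=\log\log n$ and $\log_3n=\log\log\log n$, and set
$$
Y_n:=\sqrt{2\xi^*(n)/g},\qquad m(n):=\log n-\log_2n.
$$
For simple random walk on $\Z^2$ we have $Y_n=\sqrt{\pi\xi^*(n)}$. Our two main results describe the upper and the lower envelope of $Y_n$.

\begin{thm}\label{t1}
Let $\psi:\mathbb N\to(0,\infty)$ be non-decreasing, and put $u(n):=\max\{1,\psi(n)-m(n)\}$. Then
$$
\PP(Y_n\ge\psi(n)\ {\rm i.o.})=
\begin{cases}0,\\1,\end{cases}
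\quad\text{according as}\quad
\sum_{n\ge3}\frac{u(n)e^{-2u(n)}}{n}\ \begin{cases}<\infty,\\=\infty.\end{cases}
$$
In particular,
$$
\limsup_{n\to\infty}\frac{Y_n-\log n+\frac12\log_2n}{\log_3n}=1\quad\text{a.s.}
$$
\end{thm}

\begin{thm}\label{t2}
There is a constant $\kappa\in\mathbb R$, depending only on the law of $X_1$, such that
$$
\liminf_{n\to\infty}\,(Y_n-\log n+\log_2n+\log_3n)=\kappa\quad\text{a.s.}
$$
\end{thm}

We do not identify $\kappa$. For simple random walk, the two theorems refine \eqref{ET} to
\begin{align*}
\limsup_{n\to\infty}\frac{\pi\xi^*(n)-(\log n)^2+\log n\log_2n}{\log n\log_3n}&=2\quad\text{a.s.},\\
\liminf_{n\to\infty}\frac{\pi\xi^*(n)-(\log n)^2+2\log n\log_2n}{\log n\log_3n}&=-2\quad\text{a.s.}
\end{align*}
Both rest on a tail estimate that is sharp up to constants well into the range of moderate deviations.

\begin{thm}\label{t3}
There are constants $c,C>0$ such that, for all large $n$ and all $1\le u\le\sqrt{\log n}$,
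$$
c\,ue^{-2u}\le\PP(Y_n\ge m(n)+u)\le C\,ue^{-2u}.
$$
The upper bound holds for all $u\ge1$.
\end{thm}

Together with Lemma \ref{lowtail} below, this also shows that $Y_n-m(n)$ is tight. The last result says that the moment in (H2) is the right one.

\begin{thm}\label{t4}
Let $d=2$ and $\EE|X_1|^2<\infty$, and define $g$ as in {\rm(H2)}. The integral test of Theorem \ref{t1} holds if and only if $\EE[|X_1|^2\log(1+|X_1|)]<\infty$.
\end{thm}

The proof of Theorem \ref{t3} uses barriers in the manner of Bramson \cite{B}. For the upper bound we start, as Jego \cite{J1} does, from an isomorphism with the Gaussian free field. Direct domination by the free field loses a factor $\sqrt{\log n}$ in the tail. We recover it from the fact that the Gaussian share of the total field at a visited site is independent of the whole total field (Lemma \ref{share}). This reduces the problem to the maximum of the free field over a randomly thinned set. That maximum is compared with a branching process by Slepian's lemma, as is usual for the free field (see \cite{BZ}).

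For the lower bound we work on the cable graph, following Lupu \cite{L}. Harmonic averages of the free field on cable graphs have been used in \cite{LW,DW}. Here we average the local time over the level sets of the Green function. By the Ray--Knight theorem these averages are exact squared Bessel processes, whatever the step distribution, just as the circle local times of Brownian motion are in \cite{J2}. The second moment is estimated by adding killing on one level set and by the Harris inequality. The only information about the walk needed for Theorem \ref{t3} is its Green function up to a bounded error.

We write $a\wedge b=\min\{a,b\}$, $a_+=\max\{a,0\}$ and $\log_+a=(\log a)_+$. The letters $c,C$ denote positive constants, which depend only on the law of $X_1$ and may vary from line to line, and $a\asymp b$ means $cb\le a\le Cb$.

Section 2 deduces Theorems \ref{t1} and \ref{t2} from Theorem \ref{t3}. Section 3, which does not use Section 2, contains the remaining proofs. The tools are set up in Section 3.1, the two bounds of Theorem \ref{t3} are proved in Sections 3.2 and 3.3, and Theorem \ref{t4} is proved in Section 3.4. The proofs of four lemmas are deferred to Section 3.5.

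\section{Proofs of Theorems \ref{t1} and \ref{t2}}

For $i<j$, let $Y_{[i,j]}$ be defined like $Y_{j-i}$, but from the path $(S_i,\ldots,S_j)$. It is a function of $X_{i+1},\ldots,X_j$, it has the law of $Y_{j-i}$, and $Y_{[i,j]}\le Y_j$.

\subsection{Proof of Theorem \ref{t1}}

\begin{proof}[\bf Proof]
The function $F(u)=ue^{-2u}$ decreases on $[1,\infty)$ and satisfies $F(u+1)\ge e^{-2}F(u)$. Put $u_k=u(2^k)$. For $2^k\le n\le2^{k+1}$ and $k\ge2$, we have $u_k-1\le u(n)\le u_{k+1}+1$. Hence the series in the theorem converges if and only if $\sum_kF(u_k)$ does.

Suppose that it converges. Then $u_k\to\infty$, and for large $k$ Theorem \ref{t3} gives
$$
\PP\big(Y_n\ge\psi(n)\text{ for some }n\in[2^k,2^{k+1}]\big)
\le\PP\big(Y_{2^{k+1}}\ge m(2^{k+1})+u_k-1\big)\le CF(u_k).
$$
The first Borel--Cantelli lemma applies.

Suppose that it diverges. The indices with $u_k+1>\sqrt{\log 2^{k-1}}$ contribute a finite amount to $\sum_kF(u_k)$. For all other large $k$,
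$$
\PP\big(Y_{[2^{k-1},2^k]}\ge\psi(2^k)\big)\ge\PP\big(Y_{2^{k-1}}\ge m(2^{k-1})+u_k+1\big)\ge cF(u_k).
$$
The events on the left are independent, so a.s. infinitely many of them occur.

Finally, for $\psi(n)=m(n)+\frac12\log_2n+a\log_3n$ ($n$ large), the terms of the series are of order $n^{-1}(\log n)^{-1}(\log_2n)^{1-2a}$. They are summable exactly when $a>1$.
\end{proof}

\subsection{Proof of Theorem \ref{t2}}

We need the following estimate of the lower tail, proved in Section 2.3.

\begin{lem}\label{lowtail}
For all large $n$ and all $0\le v\le\frac12\log n$,
$$
\exp(-Ce^v)\le\PP(Y_n\le m(n)-v)\le\exp(-ce^v).
$$
\end{lem}

\begin{proof}[\bf Proof of Theorem \ref{t2}]
Put $a(n)=m(n)-\log_3n$. By Lemma \ref{lowtail}, there is a constant $K>0$ such that, for large $n$,
\begin{equation}\label{two}
\PP(Y_n\le a(n)-K)\le(\log n)^{-2},\qquad \PP(Y_n\le a(n)+K)\ge(\log n)^{-1/2}.
\end{equation}
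The first bound is summable along $n=2^k$. Since $Y_n$ is non-decreasing, $\liminf(Y_n-a(n))>-\infty$ a.s.

Next let $n_i=2^{i^2}$. By the second bound in \eqref{two} and independence, a.s. $Y_{[n_{i-1},n_i]}\le a(n_i)+K$ for infinitely many $i$. This controls the local time at time $n_i$ of every site not visited before time $n_{i-1}$. For the other sites we use the elementary bound $\PP(\xi(0,n)\ge gv^2/2)\le Cne^{-2v}$, which is \eqref{dc} below. Apply it after each of the times $0,\ldots,n_{i-1}-1$. The probability that some $z$ visited before time $n_{i-1}$ has $\xi(z,n_i)\ge ga(n_i)^2/2$ is then at most
$$
Cn_{i-1}n_ie^{-2a(n_i)}\le C4^{-i}i^6,
$$
which is summable. Hence $\liminf(Y_n-a(n))\le K$ a.s.

A permutation of finitely many steps changes $\xi^*(n)$ by a bounded amount, and so changes $Y_n$ by $o(1)$. By the Hewitt--Savage law, the lower limit is a.s. constant.
\end{proof}

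\subsection{Proof of Lemma \ref{lowtail}}

\begin{proof}[\bf Proof]
For the upper bound, let $k=\lfloor e^v\rfloor$ and $l=\lfloor n/k\rfloor$. Then $m(l)=m(n)-v+O(1)$, so $\PP(Y_l>m(n)-v)\ge c$ by Theorem \ref{t3}. Using $k$ consecutive blocks of $l$ steps, we get $\PP(Y_n\le m(n)-v)\le(1-c)^k$.

For the lower bound, let $k=\lceil e^{v+K}\rceil$ and $l=\lceil n/k\rceil$, where $K$ is a large constant. Let $S'$ be the first coordinate of $S$ and put $\varrho=l^{1/d}$. For $1\le i\le k$, let $A_i$ be the event that
$$
S'_{il}-S'_{(i-1)l}>3\varrho,\qquad S'_{(i-1)l}-\varrho<S'_j<S'_{il}+\varrho\quad\text{for }(i-1)l\le j\le il.
$$
The rescaled walk $S'$ converges to a Brownian motion or a Cauchy process. So $\PP(A_i)\ge p_0>0$ for large $l$, where $p_0$ does not depend on $K$. On $A=\bigcap_iA_i$, non-adjacent blocks visit disjoint sets of sites. Hence $Y_n\le m(n)-v$ on $A$, unless one of the events
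$$
B_i=\{Y_{[(i-1)l,(i+1)l]}>m(n)-v\},\qquad 1\le i<k,
$$
occurs. Given $A$, the blocks of increments are still independent, so each $B_i$ is independent of the family $\{B_j:|j-i|\ge2\}$. For large $n$ we have $m(n)-v\ge m(2l)+K-C$. By Theorem \ref{t3}, we may therefore fix $K$ so that $\PP(B_i\mid A)\le p_0^{-2}\PP(B_i)\le1/8$. The Lov\'asz local lemma \cite[Lemma 5.1.1]{AS}, with all weights equal to $1/2$, gives $\PP(\bigcap_iB_i^c\mid A)\ge2^{-k}$. Thus $\PP(Y_n\le m(n)-v)\ge(p_0/2)^k$.
\end{proof}

\section{Proofs of Theorems \ref{t3} and \ref{t4}}

In this section $n$ is large and $N:=n^{1/d}$.

\subsection{The killed walk and its radial local times}

Let $M\ge N$ be an integer, and let $V=(\Z/M\Z)^d$, with the torus distance $|z-z'|$. No constant will depend on $M$. Project the walk onto $V$, let it make its steps at the times of a Poisson process of rate $g$, and send it to a cemetery $\partial$ at rate $1/n$. The number $\tau$ of steps before death is geometric with mean $gn$, and is independent of $S$. Let $\ell(z)$ be the total time spent at $z$, and set
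$$
G(z,z'):=\EE_z[\ell(z')],\qquad L:=G(z,z).
$$
From $z$, the walk hits $x$ with probability $G(z,x)/L$. Given that it does, $\ell(x)$ is exponential with mean $L$.

\begin{lem}\label{green}
Uniformly in $n$, $M$ and $z,z'\in V$,
$$
G(z,z')=\frac12\log_+\frac{n}{(1+|z-z'|)^d}+O(1).
$$
In particular, $e^{2L}\asymp n$ and $m(n)=2L-\log L+O(1)$.
\end{lem}

The proof is in Section 3.5. A sum of $k\ge1$ holding times exceeds $k/g$ with probability bounded below. The first $n+1$ holding times add up to at most $Cn$ with probability close to one, and the killing time exceeds $Cn$ with probability $e^{-C}$. Conditioning on $S$, we obtain for $v>0$
\begin{equation}\label{dc}
\begin{aligned}
\PP(Y_n\ge v)&\le C\,\PP\big(\max\nolimits_V\ell\ge v^2/2\big),\\
\PP\big(\xi(0,n)\ge gv^2/2\big)&\le Ce^{-v^2/(2L)}\le Cne^{-2v}.
\end{aligned}
\end{equation}
Here we used the first of the following two inequalities, both of which will recur:
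\begin{equation}\label{elem}
\frac{v^2}{2s}\ge2v-2s\quad(s>0),\qquad L^{s/L}\le1+s\quad(0\le s\le L).
\end{equation}

Give the edge $\{z,z'\}$ the conductance $g\PP(X_1\equiv z'-z)$ whenever this is positive and $z\ne z'$, and give each edge $\{z,\partial\}$ the conductance $1/n$. The cable graph is obtained by replacing an edge $e$ of conductance $c_e$ by an interval of length $1/c_e$. Consider the diffusion on it with Dirichlet form $\int|f'|^2$ relative to length, killed at $\partial$. Its occupation density is continuous, and its trace on $V$ is the killed walk (see \cite[Section 2]{L}). Its occupation density and Green function thus extend $\ell$ and $G$, and we use the same letters for them.

By excursion theory, conditionally on $\ell(x)=a>0$,
\begin{equation}\label{palm}
\ell=\ell^\circ+\Lambda_a ,
\end{equation}
with independent summands. The field $\ell^\circ$ is the local time before the first and after the last visit to $x$, and its law does not depend on $a$. The field $\Lambda_a$ is the total local time of a Poisson process of intensity $a\,\mathbf n_x$, where $\mathbf n_x$ is It\^o's measure on the excursions from $x$ that avoid $\partial$. Steps of the walk from $x$ to itself are counted as additional excursions with zero local time.

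Let $\phi$ be a centered Gaussian field on $V$ with covariance $G$, independent of the walk. Put $H_x:=G(x,\cdot)$ and $\phi^x:=\phi-\phi(x)H_x/L$, so that $\phi^x$ is independent of $\phi(x)$. We use two isomorphism theorems; see \cite[Chapter 8]{MR}. Dynkin's theorem states that, for bounded measurable $F$,
\begin{equation}\label{dyn}
\EE\big[\phi(z)\phi(z')F(\phi^2/2)\big]=n\,\EE_z\big[F(\ell+\phi^2/2);\ \text{the walk dies at }z'\big].
\end{equation}
The generalized second Ray--Knight theorem of \cite{EKMRS}, applied to the Doob transform by $H_x/L$, states that on $V$, with independent terms on the left,
\begin{equation}\label{rk}
\Lambda_a+\tfrac12(\phi^x)^2\overset{\rm d}{=}\tfrac12\big(\phi^x\pm\sqrt{2a}\,H_x/L\big)^2 .
\end{equation}

The function $H_x$ is affine on each edge. For $0<r\le L$, let $\nu^x_r$ be the following measure. On each edge $e=\{z,z'\}$ with $H_x(z)<r\le H_x(z')$, edges at $\partial$ included, it puts the mass $c_e(H_x(z')-H_x(z))$ at the point where $H_x=r$. The \emph{profile at $x$} of a non-negative field $\Lambda$ is the function $r\mapsto(2\int\Lambda\,d\nu^x_r)^{1/2}$, with value $0$ at $r=0$. It is increasing in $\Lambda$. We denote the profile of $\ell$ by $R^x$.

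A \emph{$0$-bridge of height $v$ on $[t,t']$} is a process which, read from $t'$ down to $t$, is a Bessel process of dimension $0$ started at $v$ and conditioned to be absorbed within time $t'-t$.

\begin{lem}\label{radial}
{\rm(i)} $\nu^x_r$ is a probability measure, $\int G(p,\cdot)\,\nu^x_r(dp)=H_x\wedge r$, and $R^x_L=\sqrt{2\ell(x)}$.

{\rm(ii)} For the walk started at $0$, the process $R^x$ is a Bessel process of dimension $2$ on $[0,G(0,x)]$, continued as a Bessel process of dimension $0$ on $[G(0,x),L]$.

{\rm(iii)} Let $0\le t<L$, and let $\Lambda$ be the part of $\Lambda_a$ due to the excursions that stay in $\{H_x>t\}$. Its profile on $[t,L]$ is a $0$-bridge of height $\sqrt{2a}$, and $\EE\Lambda(p)=a(H_x(p)-t)_+^2/(L-t)^2$.
\end{lem}

\begin{proof}[\bf Proof]
The mass of $\nu^x_r$ is the flux of the unit current from $x$ to $\partial$ through a cut, so it equals one. In particular $\nu^x_L=\delta_x$. The distributional Laplacian of $H_x\wedge r$ away from $\partial$ is $-\nu^x_r$. This gives (i).

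Along the diffusion, $H_x$ is a continuous martingale minus the local time at $x$. The bracket is the time integral of $2|H_x'|^2$, and $x$ is the only point where $H_x=L$. By the Dubins--Schwarz theorem and Skorokhod's lemma, this process is a time-changed standard Brownian motion, reflected at $L$ and stopped at $0$. Changing variables on each edge gives, for bounded measurable $f$,
$$
\int f(H_x)\,2|H_x'|^2\,\ell=\int_0^Lf(r)(R^x_r)^2\,dr .
$$
So $(R^x_r)^2$ is the local time of that Brownian motion at level $r$, first for almost all $r$, and then for all $r$ by left continuity. Now (ii) and the first claim of (iii) are the classical Ray--Knight theorems \cite[Chapter XI]{RY}.

Finally, the Green function of $\{H_x>t\}$ with pole $x$ is $(H_x-t)_+$. Thus $(H_x(p)-t)_+/(L-t)$ is the mean local time at $p$, per unit of local time at $x$, of the excursions stopped on leaving this set. By symmetry, it is also the probability of reaching $x$ from $p$ within the set. Multiplying the two gives the mean in (iii).
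\end{proof}

For $T\ge1$ and $0\le s\le T$, put $\hat s:=s\wedge(T-s)$ and
$$
w_T(s):=(1+s)^{1/4}+(1+T-s)^{1/4}-(1+T)^{1/4}-1 .
$$
This function is concave, vanishes at $0$ and $T$, and satisfies
\begin{equation}\label{w}
\tfrac12(1+\hat s)^{1/4}-1\le w_T\le(1+\hat s)^{1/4},\quad |w_T'|\le\tfrac14(1+\hat s)^{-3/4},\quad |w_T''|\le(1+\hat s)^{-7/4}.
\end{equation}
The barrier estimates below are of a standard kind. A short proof is included in Section 3.5.

\begin{lem}\label{bridge}
Let $B$ be a standard Brownian bridge on $[0,T]$, and let $f$ be a positive affine function on $[0,T]$.

{\rm(i)} For $K>0$, $\PP(B\le f+Kw_T)\le C_Kf(0)f(T)/T$.

{\rm(ii)} $\PP\big(-C(1+s)^{5/8}\le B_s\le f(s)-w_T(s)\text{ for all }s\big)\ge c\,\big(1\wedge(f(0)f(T)/T)\big)$.

{\rm(iii)} If $f(s)\ge1+s$ for all $s$, and $\rho$ is a $0$-bridge of height $v$ on $[0,T]$, then
$$\PP(\rho\le f)\le Cf(0)\big(1+(f(T)-v)_+\big)/T.$$
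\end{lem}

\subsection{Proof of the upper bound in Theorem \ref{t3}}

Let $\mathcal T:=\ell+\phi^2/2$, regarded as a field on $V$.

\begin{lem}\label{share}
Given that the walk hits $x$, the variable $U_x:=|\phi(x)|/\sqrt{2\mathcal T(x)}$ is uniform on $[0,1]$ and independent of the field $\mathcal T$.
\end{lem}

\begin{proof}[\bf Proof]
Condition on $\ell(x)=a>0$ and $\phi(x)=s$. By \eqref{palm}, \eqref{rk} and the superposition of Poisson processes,
$$
\mathcal T=\ell^\circ+\Lambda_a+\tfrac12(\phi^x+sH_x/L)^2\overset{\rm d}{=}\ell^\circ+\Lambda_{a+s^2/2}+\tfrac12(\phi^x)^2 .
$$
This law depends on $(a,s)$ only through $\mathcal T(x)=a+s^2/2$. Given that $x$ is hit, $\ell(x)/L$ and $\phi(x)^2/(2L)$ are independent gamma variables with shapes $1$ and $1/2$. So $U_x^2$ has the beta law with parameters $(1/2,1)$ and is independent of $\mathcal T(x)$. The lemma follows.
\end{proof}

\begin{proof}[\bf Proof of the upper bound]
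By monotonicity in $n$, we may assume that $N$ is a power of $2$. Take $M=N$, so that $\#V=n$. The law of $\max_V\ell$ does not depend on the starting point, which we take uniform on $V$. By \eqref{dc} and Lemma \ref{green}, it suffices to prove that
\begin{equation}\label{goal}
\PP\big(\max\nolimits_V\ell\ge b^2/2\big)\le Cue^{-2u}\qquad\text{for }b=2L-\log L+u,\quad u\ge2.
\end{equation}
The dyadic cubes of generation $i$ are those of side $2^{-i}N$. Put $\theta=\frac d2\log2$. By Lemma \ref{green}, there is $C_1>0$ such that
\begin{equation}\label{cube}
G(z,z')\ge(i\theta-C_1)_+\quad\text{if $z,z'$ lie in one cube of generation $i$.}
\end{equation}
Below, $Q$ ranges over the cubes of generation $\lfloor(L-\sqrt L)/\theta\rfloor$, and $x_Q$ is a fixed point of $Q$.

\smallskip
{\it Step 1: reduction to the points $x_Q$.} Let $y\in Q$ and $h=G(y,x_Q)/L$, so that $h\ge1-2L^{-1/2}$. Given $\ell(y)=a\ge b^2/2$, apply \eqref{palm} and \eqref{rk} at $y$. They show that $\ell(x_Q)$ dominates a variable with mean $ah^2$ and variance $2ah^2L(1-h^2)\le8a\sqrt L$. By Chebyshev's inequality, $\ell(x_Q)<L^2$ has conditional probability at most $CL^{-3/2}$. The walk hits $y$ with probability $1/L$, so \eqref{elem} gives
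$$
\sum_y\PP(\ell(y)\ge b^2/2)=nL^{-1}e^{-b^2/(2L)}\le CLe^{-2u}.
$$
Hence the probability in \eqref{goal} is at most $\PP(\mathcal E)+Ce^{-2u}$, where
$$
\mathcal E:=\big\{\max\nolimits_Q\ell\ge b^2/2\text{ and }\ell(x_Q)\ge L^2\text{ for some }Q\big\}.
$$

{\it Step 2: reduction to a thinned Gaussian field.} Put $p=L^{-1/2}$, and let $\mathcal N(\mathcal T)$ be the number of cubes $Q$ with $\max_Q\mathcal T\ge b^2/2$. On $\mathcal E$, select a cube as in its definition, using only $\ell$. With conditional probability at least $1/2$ we have $\phi(x_Q)^2\le L$, and then $U_{x_Q}\le p$. Conditioning on $\mathcal T$ and using Lemma \ref{share}, we get
$$
\PP(\mathcal E)\le2\,\PP\big(\exists Q:\ \max\nolimits_Q\mathcal T\ge b^2/2,\ \ell(x_Q)>0,\ U_{x_Q}\le p\big)\le2\,\EE[1\wedge p\mathcal N(\mathcal T)].
$$
Let $\bar\phi=n^{-1}\sum_z\phi(z)$. Then $\EE[\bar\phi\phi(z)]=\EE[\bar\phi^2]=1$ for all $z$. Sum \eqref{dyn} over $z$ and $z'$, use $\bar\phi^2\le e^{\bar\phi}+e^{-\bar\phi}$, and apply the Cameron--Martin formula. For $F\ge0$, this gives
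$$
\EE F(\mathcal T)=\EE[\bar\phi^2F(\phi^2/2)]\le2\sqrt e\,\EE F\big((\phi+1)^2/2\big).
$$
Let $\mathcal V$ be the random set obtained by retaining each $Q$ independently with probability $p$. Since $1\wedge pk\le2(1-(1-p)^k)$ for $k\ge0$, and $\phi$ is symmetric, we conclude that
$$
\PP(\mathcal E)\le C\,\PP\big(\max\nolimits_{\mathcal V}\phi\ge b-1\big).
$$

{\it Step 3: comparison with a tree.} After replacing $u$ by $u+1$, it remains to prove that $\PP(\max_{\mathcal V}\phi\ge b)\le Cue^{-2u}$ for $u\ge1$. Let $(B^z)_{z\in V}$ be standard Brownian motions on $[0,L]$, independent of $\mathcal V$, which branch along the dyadic tree as follows. If $i$ is the last generation in which $z\ne z'$ share a cube, then $B^z$ and $B^{z'}$ agree until time $(i\theta-C_1)_+$ and move independently afterwards. By \eqref{cube} and Slepian's lemma, applied given $\mathcal V$, it suffices to bound $\PP(\max_{z\in\mathcal V}B^z_L\ge b)$.

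Let $\gamma(r)=u+(2-L^{-1}\log L)r+w_L(r)$. This function increases from $u$ to $b$. For an integer $0\le k\le L$, let $\pi_k$ be the probability that a Brownian motion first meets $\gamma$ during $[k,(k+1)\wedge L]$. There are at most $Ce^{2k}$ different paths $B^z$ up to that time. If $k>L-\sqrt L$, each of them belongs to a single cube $Q$. Hence
\begin{equation}\label{sum}
\PP\Big(\max_{z\in\mathcal V}B^z_L\ge b\Big)\le C\sum_{k\le L-\sqrt L}e^{2k}\pi_k+Cp\sum_{k>L-\sqrt L}e^{2k}\pi_k .
\end{equation}
The exponential martingale gives $\pi_k\le Ce^{2k-2\gamma(k)}$, and
\begin{equation}\label{term}
e^{4k-2\gamma(k)}=e^{-2u}L^{2k/L}e^{-2w_L(k)}.
\end{equation}
For $k\le L/2$, we use $L^{2k/L}\le(1+k)^2$. For $L/2<k\le L-\sqrt L$, we use $w_L(k)\ge cL^{1/8}$. By \eqref{w}, the first sum in \eqref{sum} is then at most $Ce^{-2u}$.

For $k>L-\sqrt L$, condition on the value $\gamma(k)-v$ at time $k$, where $v>0$. By \eqref{elem}, its density is at most $k^{-1/2}e^{2k-2\gamma(k)+2v}$. Comparing second derivatives shows that $w_L(r)-(r/k)w_L(k)\le w_k(r)$ on $[0,k]$. So, by Lemma \ref{bridge}(i), the path stays below $\gamma$ until time $k$ with conditional probability at most $Cuv/k$. It then meets $\gamma$ within unit time with probability at most $2e^{-v^2/2}$. Integration over $v$ gives $\pi_k\le CuL^{-3/2}e^{2k-2\gamma(k)}$. By \eqref{term}, the second term in \eqref{sum} is at most
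$$
Cp\,uL^{1/2}e^{-2u}\sum_ke^{-2w_L(k)}\le Cue^{-2u}.
$$
This proves \eqref{goal}.
\end{proof}

\subsection{Proof of the lower bound in Theorem \ref{t3}}

Now the walk starts at $0$, and $M\ge N$ is arbitrary. Let $D=\{x\in V:\delta_0N\le|x|\le2\delta_0N\}$, where $\delta_0$ is a small constant. By Lemma \ref{green},
\begin{equation}\label{D}
\begin{gathered}
e^{2L}\asymp n\asymp\#D,\qquad 1\le G(0,x)\le C\ \text{ and }\ G(x,y)\ge1\quad(x,y\in D),\\
\#\{y\in D:G(y,z)\ge s\}\le Ce^{2(L-s)}\quad(z\in V,\ s\ge0).
\end{gathered}
\end{equation}
Let $u_0\le u\le3\sqrt L$, where $u_0$ is a large constant, and put
$$
b:=2L-\log L+u,\quad \sigma:=\frac{b+2-u}{L},\quad f(r):=u+\sigma r,\quad q:=\frac{e^{-b^2/(2L)}}{L}\asymp Le^{-2L-2u}.
$$
Note that $1.95\le\sigma\le2$ and $f(L)=b+2$. For $x\in D$, define
$$
E_x:=\big\{R^x_L\in[b,b+1],\ R^x_r\le f(r)-w_L(r)\text{ for all }r\in[0,L]\big\}.
$$
Let $E_x'$ be the event that $E_x$ occurs and that the killed walk visits $x$ at least $gb^2/2-KL$ times. The next two lemmas are proved in Section 3.5, using no estimate of $G$ other than \eqref{D}.

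\begin{lem}\label{first}
If the constants $u_0$ and $K$ are large enough, then $\PP(E'_x)\ge cqu/L$ for all $x\in D$.
\end{lem}

\begin{lem}\label{second}
There is a constant $j_0$ such that, for all $x\in D$,
$$
\sum_{y\in D:\ G(x,y)\le L-j_0}\PP(E_x\cap E_y)\le Cqu/L .
$$
\end{lem}

\begin{proof}[\bf Proof of the lower bound]
Let $Z=\sum_{x\in D}1_{E'_x}$. By \eqref{D}, for each $x$ only a bounded number of $y\in D$ satisfy $G(x,y)>L-j_0$. The two lemmas therefore give $\EE Z\ge cue^{-2u}$ and $\EE Z^2\le C\EE Z$, whence $\PP(Z>0)\ge cue^{-2u}$. As $M\to\infty$, the projection onto $V$ is injective on $\{S_0,\ldots,S_\tau\}$ with probability tending to one. When it is injective, $Z>0$ implies $Y_\tau\ge b-C$. Shifting $u$ by a constant, we obtain
\begin{equation}\label{geo}
\PP(Y_\tau\ge m(n)+u)\ge cue^{-2u},\qquad 1\le u\le2\sqrt{\log n}.
\end{equation}
Since $m(kn)\le m(n)+\log k$, the upper bound already proved gives $\PP(Y_{kn}\ge m(n)+u)\le Ck^2ue^{-2u}$ for all $k\ge1$. (This is trivial when $u-\log k<1$.) As $\tau$ is independent of $S$,
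$$
\PP(Y_\tau\ge m(n)+u,\ \tau>k_0n)\le Cue^{-2u}\sum_{k>k_0}k^2e^{-ck}.
$$
For a large constant $k_0$, this is at most half of the right side of \eqref{geo}. Hence $\PP(Y_{k_0n}\ge m(n)+u)\ge cue^{-2u}$. Monotonicity in $n$ and one more shift of $u$ complete the proof.
\end{proof}

\subsection{Proof of Theorem \ref{t4}}

\begin{proof}[\bf Proof]
Sufficiency is Theorem \ref{t1}. Suppose that the logarithmic moment is infinite. The proof of Lemma \ref{green} shows that
\begin{equation}\label{Phi}
G(0,z)=\big(\Phi(N)-\Phi(1+|z|)\big)_++O(1).
\end{equation}
Here $\Phi(s)=\log s+\omega(s)$, where $\omega$ is increasing, $\omega(1)=0$, $\omega(s)\to\infty$ and $\omega(s)=o(\log s)$. There are thus infinitely many integers $N$ for which $\varepsilon:=\omega(N)/\log N$ is the minimum of $\omega(s)/\log s$ over the integers $2\le s\le N$.

For such an $N$, and $n=N^2$, multiply the jump rate and the killing rate by $1+\varepsilon$. This leaves the law of $\tau$ unchanged and divides $G$ by $1+\varepsilon$. The new Green function has $L=\log N+O(1)$. Since $\Phi(s)\ge(1+\varepsilon)\log s-C$ on $[1,N]$, it also satisfies
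$$
\frac12\log\frac N{1+|z|}-C\le G(0,z)\le\log_+\frac N{1+|z|}+C .
$$
So \eqref{D} holds, and therefore \eqref{geo} holds with $(1+\varepsilon)g$ in place of $g$. In the original normalization,
$$
\PP\big(Y_\tau\ge\sqrt{1+\varepsilon}\,m(n)\big)\ge c,\qquad\sqrt{1+\varepsilon}\,m(n)\ge m(n)+\omega(N)/2 .
$$
Also $\PP(\tau>k_0n)\le c/2$ for a large constant $k_0$. We thus find increasing sequences $n_i,v_i\to\infty$ with $\PP(Y_{n_i}\ge m(n_i)+v_i)\ge c/2$, and we may assume that $\sum_iv_ie^{-2v_i}<\infty$.

Let $\psi(n)=m(n_i)+v_i$ for $n_{i-1}<n\le n_i$. For large $i$, we have $u(n)\ge v_i+\frac34\log(n_i/n)$ on this interval, so the interval contributes at most $Cv_ie^{-2v_i}$ to the series in Theorem \ref{t1}. The series therefore converges, while $\PP(Y_n\ge\psi(n)\text{ i.o.})\ge c/2$.
\end{proof}

\subsection{Proofs of Lemmas \ref{green}, \ref{bridge}, \ref{first} and \ref{second}}

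\begin{proof}[\bf Proof of Lemma \ref{green}]
When $d=2$, assume at first only that the variance is finite. Put $\chi(k)=g(1-\EE\cos(k\cdot X_1))$. Then
$$
G(0,z)=M^{-d}\sum_k\frac{\cos(k\cdot z)}{n^{-1}+\chi(k)},\qquad k\in\frac{2\pi}{M}\Z^d\cap(-\pi,\pi]^d ,
$$
and $\chi(k)\asymp|k|^d$ because the support of $X_1$ generates $\Z^d$. If $d=1$, replace $\chi(k)$ by $2|k|/\pi$. By (H1), this changes the sum by at most $CM^{-1}\sum_{k\ne0}|k|^{\delta-1}=O(1)$. In both dimensions we now have $|\nabla\chi(k)|\le C|k|^{d-1}$.

Let $s_0=1/(N\wedge(1+|z|))$. The terms with $|k|\le1/N$ or $|k|>1$ contribute $O(1)$. For $z\ne0$, consider a shell $s<|k|\le2s$ with $s\ge s_0$, and sum by parts in the direction of the largest coordinate of $z$. There are $O((sM)^{d-1})$ lines. On each of them, $(n^{-1}+\chi)^{-1}$ has size and variation $O(s^{-d})$ in the shell, and the partial sums of the cosines are $O(M/|z|)$. So the shell contributes $O(1/(s|z|))$, and all the terms with $|k|>s_0$ contribute $O(1)$.

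In the range $1/N<|k|\le s_0$, replace the cosine by $1$, drop $n^{-1}$, and replace the sum by an integral. On a dyadic shell of radius $s$, the errors are $O(s^2|z|^2)$, $O(1/(ns^d))$ and $O(1/(sM))$, so they add up to $O(1)$. This proves \eqref{Phi}, in both dimensions, with
$$
\Phi(s):=(2\pi)^{-d}\int_{1/s\le|k|\le1}\frac{dk}{\chi(k)}.
$$

If $d=1$, then $\Phi(s)=\frac12\log s$. If $d=2$, replacing $\chi(k)$ by $g\,k\cdot\Gamma k/2$ turns $\Phi(s)$ into $\log s$. Moreover,
$$
0\le\frac1{\chi(k)}-\frac2{g\,k\cdot\Gamma k}\asymp|k|^{-4}\,\EE\big[(k\cdot X_1)^2\wedge(k\cdot X_1)^4\big]=o(|k|^{-2}).
$$
The integral of this difference over $|k|\le1$ is comparable to $\EE[|X_1|^2\log(1+|X_1|)]$. Thus $\omega(s)=\Phi(s)-\log s$ is increasing and $o(\log s)$, and it is bounded exactly when (H2) holds.
\end{proof}

\begin{proof}[\bf Proof of Lemma \ref{bridge}]
We have $\PP(B<f)=1-e^{-2f(0)f(T)/T}$. Given $B<f$, the process $f-B$ is a three-dimensional Bessel bridge. It can be realized as $|\mathbf f+\mathbf b|$, where $\mathbf b$ is a standard bridge in $\mathbb R^3$, and $\mathbf f$ is a random affine path with $|\mathbf f(0)|=f(0)$ and $|\mathbf f(T)|=f(T)$. Since $|\mathbf f|\le f$, we have $-B\le|\mathbf b|$ in this realization. A dyadic decomposition shows that $\Xi=\sup_s|\mathbf b_s|/(1+\hat s)^{5/8}$ has Gaussian tails, uniformly in $T$.

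For real $K$, the law of $B-Kw_T$ has density
$$
\exp\Big(K\int_0^T|w_T''(s)|(-B_s)\,ds-\frac{K^2}2\int_0^Tw_T'(s)^2\,ds\Big)
$$
with respect to that of $B$. By \eqref{w}, the second integral is bounded, and given $B<f$ the first is at most $C\Xi$. For $K>0$, this gives (i). For $K=-1$, restrict to an event $\{\Xi\le C\}$ of conditional probability at least $1/2$. There the density is bounded below and $B_s-w_T(s)\ge-C'(1+s)^{5/8}$. This gives (ii).

For (iii), take $B$ independent of $\rho$. By the additivity of squared Bessel bridges \cite{PY}, the process $(\rho^2+B^2)^{1/2}$ has the law of $(|vs/T+B_s|)_s$. With probability at least $1/2$ we have $B_s^2\le C(1+\hat s)^{5/4}$ for all $s$. If also $\rho\le f$, then
$$
(\rho^2+B^2)^{1/2}\le f+\frac{B^2}{2f}\le f+C+Cw_T .
$$
Therefore $\PP(\rho\le f)\le2\,\PP(B_s\le f(s)-vs/T+C+Cw_T(s)\text{ for all }s)$, and (i) applies.
\end{proof}

\begin{proof}[\bf Proof of Lemma \ref{first}]
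Put $h=G(0,x)\in[1,C]$ and $T=L-h$, and let $v_*$ be a large constant. By Lemma \ref{radial}(ii), with probability at least $c$ we have $R^x_h\in[v_*,v_*+1]$ and $R^x\le v_*+2$ on $[0,h]$. Since $f-w_L\ge u$, the barrier is then respected on $[0,h]$ if $u_0$ is large.

On positive paths $Z$ of duration $T$, a Bessel process of dimension $0$ has density
\begin{equation}\label{girs}
\Big(\frac{Z_0}{Z_T}\Big)^{1/2}\exp\Big(-\frac38\int_0^T\frac{ds}{Z_s^2}\Big)
\end{equation}
with respect to Brownian motion, by Girsanov's theorem. Let $Z_0\in[v_*,v_*+1]$. The Brownian density of $Z_T$ on $[b,b+1]$ is at least $cL^{-1/2}e^{-b^2/(2L)}$. Given such an endpoint, write $Z_s=Z_0+(Z_T-Z_0)s/T+B_s$. By Lemma \ref{bridge}(ii), with probability at least $cu/L$,
$$
-C(1+s)^{5/8}\le B_s\le\frac u2\Big(1-\frac sT\Big)+\frac sT-w_T(s),\qquad0\le s\le T.
$$
The function $w_L(h+s)-w_T(s)$ is convex, is at most $h$ at $0$, and vanishes at $T$. So it is at most $h(1-s/T)$. The upper inequality therefore implies $Z_s\le f(h+s)-w_L(h+s)$, provided $u_0\ge2(v_*+1+h)$. Since $(Z_T-Z_0)/T\ge3/2$, the lower inequality implies $Z_s\ge1+s$ if $v_*$ is large. Then \eqref{girs} is at least $cL^{-1/2}$. Altogether, $\PP(E_x)\ge cqu/L$.

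It remains to bound $\PP(E_x\setminus E'_x)$. We have $\PP(R^x_L\ge b)=hq$. Condition on $\ell(x)=a$, where $\sqrt{2a}\in[b,b+1]$. The number $\eta$ of returns of the walk to $x$ counts certain excursions of the Poisson process in \eqref{palm}, and has mean $a(g+1/n-1/L)$. Hence $\EE e^{(ga-\eta)/L}\le C$. Let $F$ be the decreasing event that the profile of $\Lambda_a$ stays below $f$. On $E_x\setminus E_x'$, the event $F$ occurs and $\eta\le ga-KL$.

Tilt the law by $e^{-\eta/L}$. The result is a Poisson process whose intensity is at least $ae^{-1/L}\mathbf n_x$. Since $(2ae^{-1/L})^{1/2}\ge b-C$, Lemmas \ref{radial}(iii) and \ref{bridge}(iii) show that $F$ has tilted probability at most $Cu/L$. Thus
$$
\PP(E_x\setminus E_x'\mid\ell(x)=a)\le e^{-K}\EE\big[e^{(ga-\eta)/L};F\big]\le Ce^{-K}u/L .
$$
So $\PP(E_x\setminus E_x')\le Ce^{-K}qu/L$, and the lemma follows on taking $K$ large.
\end{proof}

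\begin{proof}[\bf Proof of Lemma \ref{second}]
For $y$ in the sum, put
$$
t=G(x,y),\quad r=\lfloor t\rfloor\ge1,\quad j=L-r\ge j_0,\quad\nu=\nu^x_r,\quad\beta=f(r)-w_L(r).
$$
By \eqref{D}, at most $Ce^{2j}$ points $y$ give the same $r$. We have $r\le\beta\le2r+u$. If $j_0$ is large, then also
$$
b-\beta=\sigma j-2+w_L(r)\in[1.9j,3j].
$$
Define
$$
\tilde r:=\begin{cases}r,&r<3u/4,\\ \beta j/(2(b-\beta)),&r\ge3u/4,\end{cases}
\qquad \lambda:=\frac1{\tilde r}-\frac1r .
$$
Then $r/6\le\tilde r\le r$, so $0\le\lambda\le5$ and $j+2\tilde r\asymp L$. The weight
$$
W:=\exp\Big(\frac{\lambda\beta^2}2-\lambda\int\ell\,d\nu\Big)
$$
is at least $1$ on $E_x$. Set $\Pi:=\EE[W;\ R^x_L\in[b,b+1],\ R^y_L\ge b]$.

\smallskip
{\it Step 1: a two-point estimate.} We claim that
\begin{equation}\label{Pi}
\Pi\le Cq\Big(\frac r{Lj}\Big)^{1/2}e^{-2j}L^{2j/L}\epsilon_r,\qquad
\epsilon_r:=\begin{cases}e^{-u/2},&r<3u/4,\\ e^{-2w_L(r)},&r\ge3u/4.\end{cases}
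\end{equation}
Weighting by $\exp(-\lambda\int\ell\,d\nu)$ amounts to adding the killing measure $\lambda\nu$ and keeping only the paths that reach $\partial$. Let $\widetilde G$ be the Green function with this extra killing, and put $\Delta=r-\tilde r=\lambda r^2/(1+\lambda r)$. By Lemma \ref{radial}(i), the function $H_x-(\Delta/r)(H_x\wedge r)$ solves the equation that defines $\widetilde G(x,\cdot)$. Hence
$$
\widetilde G(x,x)=L-\Delta,\qquad\widetilde G(x,y)=t-\Delta .
$$
By the Dirichlet principle and Jensen's inequality, with suprema over functions vanishing at $\partial$,
\begin{align*}
\widetilde G(y,y)&=\sup_\varphi\Big\{2\varphi(y)-\int|\varphi'|^2-\lambda\int\varphi^2d\nu\Big\}\\
&\le\sup_\varphi\Big\{2\varphi(y)-\int|\varphi'|^2-\lambda\Big(\int\varphi\,d\nu\Big)^2\Big\}=L-\frac{\lambda r^2}{1+\lambda r}.
\end{align*}
The last equality is the formula for a rank-one perturbation: the potential $H_x\wedge r$ of $\nu$ equals $r$ both at $y$ and on the support of $\nu$. So the sum $\Sigma$ of the four entries of the matrix $\mathbf G=\widetilde G|_{\{x,y\}^2}$ satisfies
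$$
\Sigma\le2L+2t-4\Delta\le2(j+2\tilde r)+2 .
$$

Observed on $\{x,y\}$, with local time as its clock, the killed diffusion is a two-state chain with generator $-\mathbf G^{-1}$. Write $A_1,A_2$ for the diagonal entries of $\mathbf G^{-1}$, $J$ for the jump rate between $x$ and $y$, and $e_1,e_2$ for the rates of reaching $\partial$ directly. Extra killing can only decrease $J$, $e_1$ and $e_2$. Hence
$$
J\le\frac t{L^2-t^2}\le\frac{Cr}{Lj},\qquad e_1,e_2\le\frac1{L+t}.
$$
Start the chain at $x$, and sum over its number of jumps. On the event that it reaches $\partial$, the pair $(\ell(x),\ell(y))$ has the following density at $(s_1,s_2)\in(0,\infty)^2$:
$$
e^{-A_1s_1-A_2s_2}\Big[e_1\sum_{k\ge1}\frac{J^{2k}s_1^ks_2^{k-1}}{k!\,(k-1)!}+e_2\sum_{k\ge0}\frac{J^{2k+1}(s_1s_2)^k}{(k!)^2}\Big].
$$
With $v_i=\sqrt{2s_i}$, the bracket equals $J[e_1(v_1/v_2)I_1(Jv_1v_2)+e_2I_0(Jv_1v_2)]$, where the modified Bessel functions satisfy $I_0(s),I_1(s)\le Cs^{-1/2}e^s$. For a start at $y$, exchange the indices. In both cases, for $v_1\in[b,b+1]$ and $v_2\ge b$, the density in the variables $v=(v_1,v_2)$ is at most
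$$
C\sqrt J\,(v_2/b)^{3/2}\exp\big(-\tfrac12v\cdot\mathbf G^{-1}v\big)\le C\sqrt J\,(v_2/b)^{3/2}\exp\Big(-\frac{(v_1+v_2)^2}{2\Sigma}\Big),
$$
by the Cauchy--Schwarz inequality. As $\Sigma\le CL$, the integral over this region is at most $C\sqrt Je^{-2b^2/\Sigma}$. The walk hits $\{x,y\}$ with probability at most $C/L$. Therefore
\begin{equation}\label{Pi2}
\Pi\le\frac CL\Big(\frac r{Lj}\Big)^{1/2}\exp\Big(\frac{\lambda\beta^2}2-\frac{b^2}{j+2\tilde r}\Big).
\end{equation}

If $r<3u/4$, the exponent in \eqref{Pi2} is $-b^2/(L+r)\le-b^2/L+4r+C$, because $u\le3\sqrt L$. Since $e^{-b^2/(2L)+4r}\le CL^2e^{-2j-u/2}$ and $L^{2r/L}\le C$, we get \eqref{Pi}.

If $r\ge3u/4$, the choice of $\tilde r$ gives $b^2/(j+2\tilde r)=\beta^2/(2\tilde r)+(b-\beta)^2/j$. The exponent in \eqref{Pi2} is then
$$
-\frac{\beta^2}{2r}-\frac{(b-\beta)^2}j\le-\frac{b^2}{2L}-\frac{(b-\beta)^2}{2j}\le-\frac{b^2}{2L}-2j+\frac{2j\log L}L-2w_L(r)+4,
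$$
by the Cauchy--Schwarz inequality and \eqref{elem}. This again gives \eqref{Pi}.

\smallskip
{\it Step 2: the pairs with $r\le L/2$.} Let $t_y$ be the least integer $s\ge r+1$ such that $\int(H_y-s)_+^2\,d\nu\le1$. By \eqref{D}, we have $\sum_{y\in D}(H_y(p)-s)_+^2\le Ce^{2(L-s)}$ at every vertex $p$. By convexity, the same holds at every point of the cable graph. Integrating against $\nu$, we see that for fixed $r$ and $s\ge r+1$, at most $Ce^{2(L-s)}$ points have $t_y>s$. Hence
\begin{equation}\label{ty}
\sum_{y\in D:\ \lfloor G(x,y)\rfloor=r}(u+t_y)\le C(u+r)e^{2j}.
\end{equation}

Suppose first that $t_y\le3L/4$. Consider the excursions from $x$ that stay in $\{H_x>r+1\}$, and the excursions from $y$ that stay in $\{H_y>t_y\}$. The first family avoids $y$ and the support of $\nu$, and the second avoids $x$. Given $\ell(x)$ and $\ell(y)$, they are therefore independent Poisson processes, which are also independent of the rest of the path. Let $\Lambda'$ be the local time of the second family. Then $W=W_0\exp(-\lambda\int\Lambda'd\nu)$, where $W_0\ge W$ depends only on the rest of the path.

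Let $O=\{R^x_L,R^y_L\in[b,b+1]\}$. On $O$, Lemma \ref{radial}(iii) and the definition of $t_y$ bound the conditional mean of $\int\Lambda'd\nu$ by $\ell(y)/(L-t_y)^2\le C$. By Jensen's inequality, $\EE[W_0;O]\le C\,\EE[W;O]\le C\Pi$. On $E_x\cap E_y$ we have $W_0\ge1$, and the profile of each family at its own base point stays below $f$. Lemmas \ref{radial}(iii) and \ref{bridge}(iii) now give
$$
\PP(E_x\cap E_y)\le C\,\Pi\,\frac{u+r}L\cdot\frac{u+t_y}L .
$$
If $t_y>3L/4$, the same bound follows from the first family alone. By \eqref{Pi}, \eqref{ty} and \eqref{w}, the pairs with $r\le L/2$ contribute at most
$$
\frac{Cq}L\sum_{r\le L/2}\sqrt r\,(u+r)^2\epsilon_r\le\frac{Cq}L\Big(u^{7/2}e^{-u/2}+\sum_{r\ge1}r^{5/2}e^{-r^{1/4}}\Big)\le\frac{Cq}L .
$$

{\it Step 3: the pairs with $r>L/2$.} In \eqref{palm}, condition on $\ell^\circ$ and on $\ell(x)=a$, where $\sqrt{2a}\in[b,b+1]$. Tilt the law by $W$, and call the result $\widetilde\PP$. Under $\widetilde\PP$ the excursions still form a Poisson process, whose law does not depend on $\ell^\circ$. Let $\rho$ be the profile of $\Lambda_a$, and let $F=\{\rho\le f\text{ on }[0,r]\}$. The event $F$ is decreasing and contains $E_x$, while $\{R^y_L\ge b\}$ is increasing. By the Harris inequality for Poisson processes \cite[Theorem 20.4]{LP}, these two events are negatively correlated under $\widetilde\PP$. Integrating over $\ell^\circ$ and $a$ gives
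\begin{equation}\label{harris}
\PP(E_x\cap E_y)\le\Pi\,\sup_a\widetilde\PP(F).
\end{equation}

The tilt is a function of $\rho_r$. By the Markov property, given $\rho_r$, the restriction of $\rho$ to $[0,r]$ is still a $0$-bridge. Since $f(r)\le b+2$, Lemma \ref{bridge}(iii) yields
$$
\widetilde\PP(F)\le\frac{Cu}L\big(1+\widetilde\EE(b-\rho_r)_+\big).
$$
We compute the law of $\rho_r^2/2=\int\Lambda_a\,d\nu$ from the reflected Brownian motion in Lemma \ref{radial}. Excursions from level $L$ reach level $r$ at rate $1/j$. If absorption at $0$ is ignored, each of them contributes an exponential amount with mean $j$. Given that this amount is $s$, the excursion avoids $0$ with probability $e^{-s/r}$, and the tilt gives it the weight $e^{-\lambda s}$. So, under $\widetilde\PP$, the variable $\rho_r^2/2$ is compound Poisson with L\'evy measure $aj^{-2}e^{-s/j-s/\tilde r}ds$. Its mean is $a(1+j/\tilde r)^{-2}\ge a-CLj$, and its variance is at most $2aj$. Consequently
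$$
\widetilde\EE(b-\rho_r)_+\le\frac2b\,\widetilde\EE\Big(a-\frac{\rho_r^2}2\Big)_+\le Cj,
$$
and $\widetilde\PP(F)\le Cuj/L$. By \eqref{harris}, \eqref{Pi}, \eqref{elem} and \eqref{w}, the pairs with $r>L/2$ contribute at most
$$
\frac{Cqu}L\sum_{L/2<r<L}j^{1/2}(1+j)^2e^{-j^{1/4}}\le\frac{Cqu}L .
$$
Together with Step 2, this proves the lemma.
\end{proof}

\end{document}
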